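\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\BB}{\mathbb B}
\newcommand{\veps}{\varepsilon}
\newcommand{\fmu}{\mathcal F^p_\mu}
\newcommand{\fm}{\mathcal F^p_{m,\alpha}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title[Semigroups on radial Fock spaces]{Semigroups of composition operators on radial Fock spaces of several complex variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the strongly continuous semigroups of composition operators on the $L^p$ Fock space of an arbitrary radial measure on $\CC^d$, for all $0<p<\infty$. Each semigroup of affine contractions has an explicit critical order, and it acts continuously exactly when the functions of the space have at most this order and finite type. The Gaussian Hilbert case is a theorem of Bayart, Wang and Yao. As an application, we determine the spaces on which the Berkson--Porta theorem holds. We also characterize the strongly continuous semigroups of weighted composition operators for all weights $e^{-\alpha|z|^m}$, in particular on the classical Fock spaces.
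\end{abstract}
\maketitle

\section{Introduction}

Fix $d\geq1$ and $0<p<\infty$. For an entire function $f$ on $\CC^d$, let $M_p(r,f)$ be its $L^p$ mean on the sphere of radius $r$ and let $M_\infty(r,f)$ be its maximum modulus there. Throughout, $\mu$ is a Borel probability measure on $[0,\infty)$ with unbounded support and finite moments $\mu_x=\int r^x\,d\mu(r)$, $x\geq0$. No regularity is assumed. The \emph{radial Fock space} $\fmu$ consists of the entire functions such that
$$\|f\|^p:=\int M_p(r,f)^p\,d\mu(r)<\infty.$$
For $m,\alpha>0$ we write $\fm$ for the space in which $\|f\|^p$ is a constant multiple of $\int_{\CC^d}|f(z)|^pe^{-p\alpha|z|^m}dA(z)$. The classical Fock spaces correspond to $m=2$.

Given an entire function $w$ and a holomorphic map $\varphi:\CC^d\to\CC^d$, we set $C_\varphi f=f\circ\varphi$ and $W_{w,\varphi}f=w\cdot(f\circ\varphi)$. Berkson and Porta \cite{BP} proved that every continuous semigroup of self-maps of the disc induces a strongly continuous semigroup on the Hardy space. On the classical Fock space the bounded composition operators were found in \cite{CMS}, and Bayart, Wang and Yao recently obtained the following result \cite[Theorem 4.4]{BWY}.

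\begin{theorem}\label{thm:BWY}
The operators $C_{\varphi_t}$, $t\geq0$, form a strongly continuous semigroup on $\mathcal F^2_{2,1/4}$ if and only if $\varphi_t(z)=e^{tE}(z+F)-F$ for some $E\in\mathcal M_d(\CC)$ and $F\in\CC^d$ with $E+E^*\leq0$ and $EF\perp\ker(E+E^*)$.
\end{theorem}

They deduced that the Berkson--Porta theorem fails on this space when $d\geq2$. We consider three questions raised by their work.
\begin{itemize}
\item What replaces Theorem \ref{thm:BWY} for an arbitrary $\mu$ and an arbitrary $p$?
\item On which spaces $\fmu$ does the Berkson--Porta theorem hold?
\item Which weighted composition operators form strongly continuous semigroups?
\end{itemize}

Theorem \ref{thm:main} settles the first question. To a vector field $Ez+b$ with $E+E^*\leq0$ we attach a \emph{critical order} $\rho$, equal to $1+\frac1{2\ell}$, $2+\frac1\kappa$ or $\infty$, where $\ell$ and $\kappa$ are two indices computed by linear algebra. The flow of this field induces a strongly continuous semigroup on $\fmu$ if and only if
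\begin{equation}\tag{$O_\rho$}
\inf_{n\geq1}\ n^{-1/\rho}\mu_n^{1/n}>0,
\end{equation}
and there are no other strongly continuous semigroups of composition operators. On $\fm$ this condition reads $m\leq\rho$, and the orthogonality condition of Theorem \ref{thm:BWY} says precisely that $\rho\geq2$. The second question is settled in Corollary \ref{cor:BP}: for $d\geq2$, the Berkson--Porta theorem holds if and only if $\mu$ satisfies $(O_\rho)$ with $\rho=\frac{2d-1}{2d-2}$.

Theorem \ref{thm:weighted} answers the third question on every space $\fm$, by a differential inequality on the generator. On the classical Fock spaces this inequality reduces to two explicit algebraic conditions (Corollary \ref{cor:classical}). We do not solve the weighted problem for an arbitrary $\mu$. Example \ref{ex:counter} shows, however, that the pointwise test which lies behind both of our theorems is not sufficient in that generality.

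\medskip

In one variable, Chalendar and Partington \cite{ChP} found the form of the symbols and weights of such semigroups on the classical spaces, $p\geq1$. In several variables, Hai and Tien \cite{HT} described certain complex symmetric weighted semigroups, and Aleman and Viola \cite{AV} studied linear flows on Fock spaces with quadratic weights. For single operators we refer to \cite{DKL,SS}, and to \cite{Le,TK,BSP} in the weighted case. The index $\kappa$ is the hypocoercivity index of \cite{AAC}. The subspaces $V_k$ below and the rates $t^{2k+1}$ are familiar from \cite{AAC,AV,HPV}, and from the cost of fast controls \cite{Se}. Testing on vectors of $\ker(E+E^*)$ and completing the square, as in Lemma \ref{lem:order}, are ideas from \cite{BWY}.

\medskip

The letters $c,C$ denote positive constants which may change from line to line, and $\BB_r$ is the closed ball of radius $r$ centred at $0$. We agree that $1/\infty=0$ and that $r^{-\infty}=0$ for $r>1$. By the Banach--Steinhaus theorem, which is also valid for $p<1$, a strongly continuous semigroup $(T_t)$ on $\fmu$ satisfies $\sup_{t\leq1}\|T_t\|<\infty$ and has continuous orbits. It is called \emph{quasicontractive} if $\|T_t\|\leq e^{\omega t}$ for some $\omega$ and all $t\geq0$.

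\section{Radial Fock spaces}

Set $N(r)=\sup\{M_\infty(r,f):\|f\|\leq1\}$. By unitary invariance, $N(|z|)$ is the norm of the evaluation at $z$. Hence every bounded operator $W_{w,\varphi}$ satisfies
\begin{equation}\label{eq:test}
|w(z)|\,N(|\varphi(z)|)\leq\|W_{w,\varphi}\|\,N(|z|),\qquad z\in\CC^d.
\end{equation}
Note that $(O_\rho)$ becomes weaker as $\rho$ increases, and that $(O_\infty)$ always holds.

\begin{lemma}\label{lem:basic}
\begin{enumerate}[(a)]
\item $N$ is finite and non-decreasing, $N\geq1$, and $\log N(r)$ is a convex function of $\log r$.
\item $\fmu$ is complete and the polynomials are dense in it.
\item For $1\leq\rho<\infty$, $(O_\rho)$ holds if and only if $\log N(r)=O(r^\rho)$ as $r\to\infty$.
\item If $C_\varphi$ is bounded, then $\varphi(z)=Az+B$ with $\|A\|\leq1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $|f|^p$ is subharmonic, for $0<\lambda<1$ we have
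\begin{equation}\label{eq:submean}
M_\infty(\lambda r,f)\leq C_\lambda M_p(r,f).
\end{equation}
Let $f=\sum_kf_k$ be the homogeneous expansion of $f$ and let $a_k=\mu_{kp}^{1/p}$. Cauchy's inequalities give $(\lambda r)^kM_\infty(1,f_k)\leq C_\lambda M_p(r,f)$. Taking $L^p(\mu)$ norms,
\begin{equation}\label{eq:hom}
\|f_k\|\leq a_kM_\infty(1,f_k)\leq C_\lambda\lambda^{-k}\|f\|.
\end{equation}
Using this with $\lambda=1/2$, and testing on $z_1^k$, we obtain
\begin{equation}\label{eq:Nmoments}
\sup_{k\geq0}\frac{r^k}{a_k}\leq N(r)\leq C\sup_{k\geq0}\frac{(4r)^k}{a_k}.
\end{equation}
As $\mu$ has unbounded support, $a_k^{1/k}\to\infty$, so $N$ is finite. The rest of (a) follows from $\|1\|=1$, the maximum principle and the three circles theorem.

Completeness follows from (a) and Fatou's lemma. The dilates $f(s\,\cdot)$ tend to $f$ as $s\to1^-$ by dominated convergence, and their homogeneous expansions converge in norm by \eqref{eq:hom} with $s<\lambda<1$. This proves (b).

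Since $\mu_x^{1/x}$ is non-decreasing in $x$, $(O_\rho)$ is equivalent to a bound $a_k^{1/k}\geq ck^{1/\rho}$, $k\geq1$. If $\log N(r)=O(r^\rho)$, this bound follows from \eqref{eq:Nmoments} with $r=k^{1/\rho}$. The converse follows from \eqref{eq:Nmoments} and the inequality $(x/k)^k\leq e^x$. This proves (c).

By \eqref{eq:Nmoments}, $\log N(r)/\log r\to\infty$. By convexity, $N(Kr)/N(r)\to\infty$ for each $K>1$. If $C_\varphi$ is bounded, \eqref{eq:test} therefore forces $|\varphi(z)|\leq K|z|$ for large $|z|$, and Liouville's theorem gives (d).
\end{proof}

Since $\mu$ may be singular, we cannot estimate $C_\varphi$ by a change of variables. We compare spheres instead.

\begin{lemma}\label{lem:spheres}
Let $\varphi(z)=Az+B$ with $A$ invertible and $\|A\|\leq1$. If $r>0$ and $\varphi(\BB_r)\subset\BB_R$, then every entire function $f$ satisfies
$$M_p(r,f\circ\varphi)^p\leq\|A^{-1}\|^{2d+2}(R/r)^{2d}M_p(R,f)^p.$$
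\end{lemma}

\begin{proof}
For a smooth function $U$, Green's formula shows that
$$\Lambda_r(U):=\int_{\BB_r}\big((r^2-|z|^2)\Delta U+4d\,U\big)\,dA$$
equals $c_dr^{2d}$ times the mean of $U$ on $\partial\BB_r$, with $c_d>0$. Let $u=(|f|^2+\veps)^{p/2}$. Its Levi form is non-negative and $\|A\|\leq1$, so $0\leq\Delta(u\circ\varphi)\leq(\Delta u)\circ\varphi$.

Put $K=\|A^{-1}\|^2\geq1$. The function $K(R^2-|\varphi(z)|^2)-(r^2-|z|^2)$ is concave and non-negative on $\partial\BB_r$, hence non-negative on $\BB_r$. A change of variables now gives
$$\Lambda_r(u\circ\varphi)\leq K|\det A|^{-2}\Lambda_R(u)\leq K^{d+1}\Lambda_R(u).$$
We conclude by letting $\veps\to0$.
\end{proof}

\begin{lemma}\label{lem:upper}
Assume $(O_\rho)$, where $1\leq\rho\leq\infty$. Let $\varphi$ be as in Lemma \ref{lem:spheres}, and let $r_0>1$ and $0\leq\eta\leq r_0$ be such that $|\varphi(z)|\leq r(1+\eta r^{-\rho})$ whenever $|z|=r\geq r_0$. Then, for $\|f\|=1$ and $r\geq r_0$,
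$$M_p(r,f\circ\varphi)^p\leq\|A^{-1}\|^{2d+2}e^{C\eta}\big(M_p(r,f)^p+\eta\big),$$
where $C$ depends only on $d,p,\mu$ and $\rho$.
\end{lemma}

\begin{proof}
Let $\theta=\eta r^{-\rho}\leq\min(1,\eta)$, so that $\varphi(\BB_r)\subset\BB_{re^\theta}$. The function $\log M_p(r,f)$ is convex in $\log r$, by Hardy's convexity theorem on each complex line through $0$ and H\"older's inequality. Since $x^{1-\theta}\leq x+\theta$ for $x\geq0$,
$$M_p(re^\theta,f)^p\leq M_p(r,f)^{p(1-\theta)}M_p(er,f)^{p\theta}\leq\big(M_p(r,f)^p+\eta\big)N(er)^{p\theta}.$$
We have $\theta\log N(er)\leq C\eta$, by Lemma \ref{lem:basic}(c) if $\rho<\infty$ and because $\theta=0$ otherwise. It remains to apply Lemma \ref{lem:spheres} with $R=re^\theta$.
\end{proof}

\section{Semigroups of affine maps}

A continuous semigroup of affine maps of $\CC^d$ can be viewed as a continuous semigroup of matrices of size $d+1$. It is therefore the \emph{flow} of a vector field $G(z)=Ez+b$:
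$$\varphi_t(z)=e^{tE}z+\int_0^te^{sE}b\,ds.$$
Put $H=-(E+E^*)$. Then $\|e^{tE}\|\leq1$ for all $t\geq0$ if and only if $H\geq0$, and we assume this in the present section. Along a trajectory $y(s)=\varphi_s(z)$,
\begin{equation}\label{eq:energy}
\frac d{ds}|y|^2=2\re\langle b,y\rangle-|H^{1/2}y|^2.
\end{equation}

\begin{definition}\label{def:order}
Let $V_0=\CC^d$ and $V_k=\bigcap_{0\leq j<k}\ker(HE^j)$ for $1\leq k\leq\infty$. Set
$$\kappa=\sup\{k:V_k\neq\{0\}\}\qquad\text{and, if }b\neq0,\qquad\ell=\sup\{k:b\not\perp V_k\}.$$
The \emph{critical order} $\rho=\rho(E,b)$ and the number $\tau=\tau(E,b)$ are given by
$$(\rho,\tau)=\begin{cases}
(\infty,\infty)&\text{if }b=0\text{ or }\kappa=0,\\
(2+\frac1\kappa,\,2)&\text{if }b\neq0,\ \ell=0\text{ and }\kappa\geq1,\\
(1+\frac1{2\ell},\,1)&\text{if }b\neq0\text{ and }\ell\geq1.
\end{cases}$$
\end{definition}

By the Cayley--Hamilton theorem, $V_k=V_d$ for $k\geq d$. Thus $\ell\leq\kappa$, and both belong to $\{0,\dots,d-1\}\cup\{\infty\}$.

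Our aim is to show that the flow pushes the sphere of radius $r$ outwards by a distance of exact order $r^{1-\rho}$. We begin with a classical Markov-type inequality, which will be used again in Section \ref{sec:weighted}.

\begin{lemma}\label{lem:markov}
Let $n\geq1$ and $K\geq1$. There is $C=C(n,K,d)$ with the following property. Let $I$ be a compact interval with $0<|I|\leq1$ and let $h:I\to\CC^d$ be a smooth function such that $|h^{(n+1)}|\leq K\sum_{j=0}^n|h^{(j)}|$. Then
$$\sup_I|h^{(j)}|\leq C|I|^{-j-1/2}\|h\|_{L^2(I)},\qquad0\leq j\leq n.$$
If $h$ is real-valued, then $I$ is a union of at most $C$ intervals on each of which $h\geq0$ or $h\leq0$.
\end{lemma}

\begin{proof}
After cutting $I$ into a fixed number of equal parts, we may suppose that $|I|\leq\veps$, where $\veps=\veps(n,K,d)$ is small. Rescale $h$ to a function $u$ on $[0,1]$ and let $S=\sum_{j\leq n}\sup|u^{(j)}|$, so that $|u^{(n+1)}|\leq K\veps S$. If $P$ is the Taylor polynomial of order $n$ of $u$ at $0$, then $|(u-P)^{(j)}|\leq K\veps S$ for $j\leq n$. All norms on the polynomials of degree at most $n$ are equivalent, so $S\leq C'(\|u\|_{L^2}+K\veps S)$ with $C'=C'(n,d)$. For small $\veps$, this gives the first assertion.

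If $u$ is real-valued and has $n+1$ zeros, then each of $u,\dots,u^{(n)}$ vanishes somewhere. Hence $S\leq(n+1)K\veps S$ and $u=0$. The second assertion follows.
\end{proof}

\begin{lemma}\label{lem:gain}
Suppose that $b\neq0$ and $\ell<\infty$. For all $z\in\CC^d$ and $0<t\leq1$,
\begin{equation}\label{eq:gain}
|\varphi_t(z)|^2-|z|^2\leq Ct^{1-2\ell}-ct^{2\kappa+1}|z|^2,
\end{equation}
where the last term is omitted if $\kappa=\infty$.
\end{lemma}

\begin{proof}
Let $y(s)=\varphi_s(z)$, $h=H^{1/2}y$ and $J=\|h\|_{L^2(0,t)}$. Since $y'(s)=e^{sE}G(z)$, the Cayley--Hamilton theorem shows that Lemma \ref{lem:markov} applies to $h$, with $n=d$ and $K$ depending only on $E$. We have $h^{(j)}=H^{1/2}(E^jy+E^{j-1}b)$ for $j\geq1$. Therefore
$$\sum_{j=0}^k|H^{1/2}E^jy(s)|\leq C(1+t^{-k-1/2}J),\qquad0\leq k\leq d,\quad0\leq s\leq t.$$
The left-hand side is a seminorm of $y(s)$ whose kernel is $V_{k+1}$. For $k=\ell$ it dominates a multiple of $|\langle b,y(s)\rangle|$, because $b\perp V_{\ell+1}$. Integrating \eqref{eq:energy},
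$$|\varphi_t(z)|^2-|z|^2\leq C(t+t^{1/2-\ell}J)-J^2\leq C't^{1-2\ell}-\tfrac12J^2.$$
If $k=\kappa<\infty$, the seminorm is a norm. Taking $s=0$ we get $t^{2\kappa+1}|z|^2\leq C(t+J^2)$, and \eqref{eq:gain} follows.
\end{proof}

\begin{lemma}\label{lem:order}
There exist $C>0$, $0<c\leq1$ and $r_0>1$ such that, for every $r\geq r_0$:
\begin{enumerate}[(a)]
\item if $|z|=r$ and $0\leq t\leq1$, then $|\varphi_t(z)|\leq r\big(1+C\min(r^{-\rho},tr^{-\tau})\big)$;
\item if $\rho<\infty$, there is a point $z$ with $|z|=r$ such that
$$|\varphi_t(z)|\geq r(1+ctr^{-\tau})\qquad\text{for all }0\leq t\leq cr^{\tau-\rho}.$$
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We always have $|\varphi_t(z)|\leq r+t|b|$, which settles the cases $b=0$ and $\ell=\infty$. If $1\leq\ell<\infty$, the same bound is sufficient for $t\leq r^{-1/(2\ell)}$. For larger $t$, \eqref{eq:gain} gives
$$|\varphi_t(z)|-r\leq Ct^{1-2\ell}/r\leq Cr^{-1/(2\ell)},$$
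as required. If $\ell=0$, \eqref{eq:gain} gives $|\varphi_t(z)|-r\leq Ct/r$, which settles the case $\kappa=\infty$. If $\kappa<\infty$, we also have $|\varphi_t(z)|\leq r$ unless $t^{2\kappa}r^2\leq C$. For $\kappa=0$ this exception does not occur when $r$ is large. For $\kappa\geq1$ it means $t\leq Cr^{-1/\kappa}$, and then $|\varphi_t(z)|-r\leq Cr^{-1-1/\kappa}$.

(b) If $v$ is a unit vector of $V_k$, then $|H^{1/2}e^{sE}v|\leq Cs^k$ for $0\leq s<1$; when $k=\infty$, both sides vanish. Let $\veps>0$ be small and let $r$ be large.

Suppose first that $\ell\geq1$. Choose a unit vector $v\in V_\ell$ with $a:=\langle b,v\rangle>0$ and take $z=rv$. Then $y(s)=re^{sE}v+\varphi_s(0)$, and \eqref{eq:energy} gives, for $s\leq\veps r^{-1/(2\ell)}$,
$$\frac d{ds}|y|^2\geq2ar-C(rs+r^2s^{2\ell}+1)\geq ar.$$

Suppose now that $\ell=0$ and $\kappa\geq1$. Then $b\perp\ker H$, so $b=Hu$ with $H^{1/2}u\neq0$, and \eqref{eq:energy} becomes
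$$\frac d{ds}|y|^2=|H^{1/2}u|^2-|H^{1/2}(y-u)|^2.$$
Choose a unit vector $v\in V_\kappa$ and take $z=u+\lambda v$, where $\lambda\in[0,2r]$ is such that $|z|=r$. Then $y(s)-u=\lambda e^{sE}v+\varphi_s(u)-u$, whence $|H^{1/2}(y-u)|\leq C(rs^\kappa+s)$. Thus $\frac d{ds}|y|^2\geq\frac12|H^{1/2}u|^2$ for $s\leq\veps r^{-1/\kappa}$.

In both cases, $|\varphi_t(z)|^2\geq r^2(1+c'tr^{-\tau})$ for $t\leq\veps r^{\tau-\rho}$ and some $c'>0$. This proves (b).
\end{proof}

\section{Strongly continuous semigroups}

The two preceding sections combine to give our main result.

\begin{theorem}\label{thm:main}
For $t\geq0$, let $\varphi_t:\CC^d\to\CC^d$ be holomorphic. The operators $C_{\varphi_t}$ form a strongly continuous semigroup on $\fmu$ if and only if there are $E\in\mathcal M_d(\CC)$ and $b\in\CC^d$ such that
\begin{enumerate}[(a)]
\item $(\varphi_t)_{t\geq0}$ is the flow of $Ez+b$;
\item $E+E^*\leq0$;
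\item $\mu$ satisfies $(O_\rho)$ with $\rho=\rho(E,b)$.
\end{enumerate}
Moreover, when $p\geq1$, such a semigroup is quasicontractive if and only if $\mu$ satisfies $(O_\tau)$ with $\tau=\tau(E,b)$.
\end{theorem}

\begin{proof}
Let $(C_{\varphi_t})$ be a strongly continuous semigroup. Applying it to the coordinate functions, we see that $(\varphi_t)$ is a continuous semigroup. Lemma \ref{lem:basic}(d) then gives (a) and (b). To prove (c) we may assume $\rho<\infty$. Let $M=\sup_{t\leq1}\|C_{\varphi_t}\|$. By \eqref{eq:test} and Lemma \ref{lem:order}(b) with $t=cr^{\tau-\rho}$,
\begin{equation}\label{eq:step}
N\big(r(1+c^2r^{-\rho})\big)\leq MN(r),\qquad r\geq r_0.
\end{equation}
Since $\rho\geq1$, we have $r^\rho(1+c^2r^{-\rho})^\rho\geq r^\rho+c^2$. So $\log N(r)$ increases by at most $\log M$ when $r^\rho$ increases by $c^2$. Thus $\log N(r)=O(r^\rho)$, which is (c) by Lemma \ref{lem:basic}(c).

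Conversely, assume (a), (b) and (c). Let $\|f\|=1$ and $t\leq1$. After enlarging $r_0$, Lemma \ref{lem:order}(a) allows us to apply Lemma \ref{lem:upper} with a constant $\eta$. Since $\|e^{-tE}\|\leq e^{t\|E\|}$, we get
$$M_p(r,f\circ\varphi_t)^p\leq C\big(M_p(r,f)^p+1\big),\qquad r\geq r_0.$$
For $r\leq r_0$ we have $M_p(r,f\circ\varphi_t)\leq N(r_0+|b|)$. Integration against $\mu$ yields $\sup_{t\leq1}\|C_{\varphi_t}\|<\infty$, and all the $C_{\varphi_t}$ are bounded by the semigroup law. If $P$ is a polynomial, then $|P\circ\varphi_t-P|\leq Ct(1+|z|)^{\deg P}$ for $t\leq1$, so $C_{\varphi_t}P\to P$ as $t\to0$. Strong continuity follows by density.

Assume now that $p\geq1$ and that $(O_\tau)$ holds. We apply Lemma \ref{lem:upper} with $\tau$ in place of $\rho$ and with $\eta=Ct$. For $\|f\|=1$ and $t\leq1$, this gives
$$M_p(r,f\circ\varphi_t)^p\leq e^{Ct}\big(M_p(r,f)^p+Ct\big),\qquad r\geq r_0.$$
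The same inequality holds for $r\leq r_0$, because $|f|^p$ is Lipschitz on $\BB_{r_0+|b|}$ uniformly in $f$, by Cauchy's inequalities. Hence $\|C_{\varphi_t}\|^p\leq e^{Ct}(1+Ct)$ for $t\leq1$, and the semigroup is quasicontractive.

Finally, assume that $\|C_{\varphi_t}\|\leq e^{\omega t}$ and $\tau<\infty$. By \eqref{eq:test} and Lemma \ref{lem:order}(b), $N(r+ctr^{1-\tau})\leq e^{\omega t}N(r)$ for $r\geq r_0$ and small $t$. The right derivative of the locally Lipschitz function $\log N$ is therefore at most $\omega r^{\tau-1}/c$. Integrating, we obtain $(O_\tau)$.
\end{proof}

\begin{remark}\label{rem:power}
On $\fm$, Stirling's formula gives $\mu_n^{1/n}\asymp n^{1/m}$, so (c) means $m\leq\rho(E,b)$. For $m=2$ this holds if and only if $b\perp\ker H$. In that case $b=EF$ for some $F$, because $\ker E^*\subset\ker H$. We thus recover Theorem \ref{thm:BWY}, now for every $p$. The semigroup of \cite[Example 4.7]{BWY} has $\kappa=\ell=1$. It is strongly continuous on $\fm$ exactly when $m\leq3/2$. For $p\geq1$, it is quasicontractive exactly when $m\leq1$.
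\end{remark}

All the critical orders $1+\frac1{2k}$ and $2+\frac1k$, $k\geq1$, occur.

\begin{example}\label{ex:chain}
Let $d\geq2$ and $e_0=0$. Define $Ee_j=e_{j+1}-e_{j-1}$ for $1\leq j<d$ and $Ee_d=-e_{d-1}-e_d$. Then $Hz=2z_de_d$. If $v\in\operatorname{span}(e_1,\dots,e_{d-k})$, the last coordinate of $E^kv$ is $v_{d-k}$. By induction, $V_k=\operatorname{span}(e_1,\dots,e_{d-k})$, so $\kappa=d-1$. For $b=e_1$ we get $\ell=d-1$ and $\rho=\frac{2d-1}{2d-2}$. For $b=e_d$ we get $\ell=0$ and $\rho=2+\frac1{d-1}$.
\end{example}

\begin{corollary}\label{cor:BP}
For $d\geq2$, the following are equivalent.
\begin{enumerate}[(i)]
\item Every continuous semigroup $(\varphi_t)$ for which each $C_{\varphi_t}$ is bounded on $\fmu$ induces a strongly continuous semigroup on $\fmu$.
\item $\mu$ satisfies $(O_{\rho_d})$, where $\rho_d=\frac{2d-1}{2d-2}$.
\end{enumerate}
In particular, (i) holds on $\fm$ if and only if $m\leq\frac{2d-1}{2d-2}$.
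\end{corollary}

\begin{proof}
Assume (ii) and let $(\varphi_t)$ be as in (i). By Lemma \ref{lem:basic}(d), it is the flow of a field $Ez+b$ with $H\geq0$. If $b=0$ or $\ell<\infty$, then $\rho(E,b)\geq\rho_d$ and Theorem \ref{thm:main} applies. If $\ell=\infty$, then $\rho=\tau=1$, and \eqref{eq:step} uses only the boundedness of the single operator $C_{\varphi_c}$. So $(O_1)$ holds and Theorem \ref{thm:main} applies again.

Conversely, take the flow of Example \ref{ex:chain} with $b=e_1$. For each fixed $t\in(0,1]$, \eqref{eq:gain} shows that $|\varphi_t(z)|\leq|z|$ for large $|z|$. Then $C_{\varphi_t}$ is bounded, by Lemma \ref{lem:upper} with $\eta=0$ for large radii and by the finiteness of $N$ for the others. By the semigroup law this holds for all $t$. Hence (i) and Theorem \ref{thm:main} imply (ii).
\end{proof}

\section{Weighted composition operators}\label{sec:weighted}

We now work on $\fm$ and write $\Psi(z)=\alpha|z|^m$. The next estimate is of a standard type. We prove it in order to cover all $m$ and $p$.

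\begin{lemma}\label{lem:kernel}
On $\fm$ we have $N(r)\asymp(1+r)^{(m-2)d/p}e^{\alpha r^m}$.
\end{lemma}

\begin{proof}
Let $|z_0|=r\geq1$ and $\delta=\frac12r^{1-m/2}$. On the ball of centre $z_0$ and radius $\delta$, Taylor's formula gives $\Psi(z)=\Psi(z_0)+\re L(z-z_0)+O(1)$ with $L$ complex linear. The sub-mean value inequality for $|f(z)e^{-L(z-z_0)}|^p$ yields $|f(z_0)|^p\leq C\delta^{-2d}e^{p\Psi(z_0)}\|f\|^p$. This is the upper bound.

For the lower bound, fix an integer $k>1/m$ and set $a=\alpha m/(k+\frac12)$,
$$P(\xi)=\tfrac12\xi_1^k(1+\xi_1),\qquad\Theta(\xi)=a\log|P(\xi)|-\alpha(|\xi|^m-1).$$
For $x>0$, the function $\theta(x)=\Theta(xe_1)$ satisfies
$$x^{1-m}\theta'(x)=ax^{-m}\Big(k+\frac x{1+x}\Big)-\alpha m.$$
The right-hand side vanishes at $1$, and its derivative is negative because $\frac x{(1+x)^2}<mk$. So $\theta$ has a unique maximum $\theta(1)=0$, and $\theta''(1)<0$. Next,
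$$\Theta(\xi)=\theta(|\xi|)+ak\log\frac{|\xi_1|}{|\xi|}+a\log\frac{|1+\xi_1|}{1+|\xi|}.$$
This shows that $\Theta(\xi)<0$ for $\xi\neq e_1$ and that $\Theta(\xi)\leq-c|\xi-e_1|^2$ near $e_1$. Also $\Theta(\xi)\leq-c|\xi|^m$ for large $|\xi|$. Consequently $\int e^{\lambda\Theta}dA=O(\lambda^{-d})$ as $\lambda\to\infty$.

Let $n\geq1$, $r=r_n=(n/a)^{1/m}$ and $f(z)=P(z/r)^n$. Then $f(re_1)=1$ and
$$\|f\|^p=Ce^{-p\alpha r^m}r^{2d}\int e^{pr^m\Theta}dA\leq Ce^{-p\alpha r^m}r^{(2-m)d}.$$
This proves the lower bound at the radii $r_n$. It extends to all $r$, since $N$ is non-decreasing and $r_{n+1}^m-r_n^m$ is constant.
\end{proof}

The following lemma extends a one-variable result of \cite{ChP}.

\begin{lemma}\label{lem:structure}
If the operators $W_t=W_{w_t,\varphi_t}$ form a strongly continuous semigroup on $\fm$, then $(\varphi_t)$ is the flow of an affine field $G$, and there is a polynomial $g$ of degree at most $m$ such that
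\begin{equation}\label{eq:cocycle}
w_t(z)=\exp\int_0^tg(\varphi_s(z))\,ds.
\end{equation}
\end{lemma}

\begin{proof}
Applying $W_t$ to $1$ and to the coordinate functions, we see that $w_t\to1$ and $w_t\varphi_t\to\mathrm{id}$ locally uniformly as $t\to0$, and that
\begin{equation}\label{eq:law}
w_{t+s}=w_t\cdot(w_s\circ\varphi_t),\qquad w_{t+s}\,\varphi_{t+s}=w_{t+s}\cdot(\varphi_s\circ\varphi_t).
\end{equation}
By \eqref{eq:test} and Lemma \ref{lem:kernel},
\begin{equation}\label{eq:growth}
\log|w_t(z)|+\tfrac\alpha2|\varphi_t(z)|^m\leq C_t(1+|z|^m).
\end{equation}
If $w_t\not\equiv0$, the spherical means of $\log|w_t|$ are bounded below for $r\geq1$. Each coordinate of $\varphi_t$ then has $L^m$ means $O(r)$, so $\varphi_t$ is affine by \eqref{eq:submean} and Liouville's theorem. Thus, for small $t$, $w_t\not\equiv0$ and $\varphi_t$ is an affine bijection close to the identity. By \eqref{eq:law} and induction, $w_t\not\equiv0$ for all $t$ and $\varphi_{t+s}=\varphi_s\circ\varphi_t$. Hence $(\varphi_t)$ is an affine flow.

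By \eqref{eq:law}, $w_t(z)=\prod_{j<n}w_{t/n}(\varphi_{jt/n}(z))$, and no factor vanishes when $n$ is large. So $w_t=e^{h_t}$, where $h_t$ is entire, $(t,z)\mapsto h_t(z)$ is continuous, $h_0=0$ and $h_{t+s}=h_t+h_s\circ\varphi_t$. By \eqref{eq:growth} and the Borel--Carath\'eodory inequality, $h_t$ belongs to the space $\mathcal P_m$ of polynomials of degree at most $m$. The maps $(\lambda,P)\mapsto(\lambda,\lambda h_t+P\circ\varphi_t)$ form a continuous semigroup on the finite-dimensional space $\CC\times\mathcal P_m$, so $h_t$ is differentiable in $t$. With $g=\partial_th_t|_{t=0}$ we get $\partial_th_t=g\circ\varphi_t$.
\end{proof}

Given $G$ and $g$, let $Xu=\frac d{dt}(u\circ\varphi_t)|_{t=0}$ be the derivative along the flow and define, for $z\neq0$,
$$q(z)=\re g(z)+X\Psi(z)=\re g(z)+\alpha m|z|^{m-2}\re\langle G(z),z\rangle.$$

\begin{theorem}\label{thm:weighted}
The operators $W_t=W_{w_t,\varphi_t}$, $t\geq0$, form a strongly continuous semigroup on $\fm$ if and only if
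\begin{enumerate}[(a)]
\item $(\varphi_t)$ is the flow of a field $G(z)=Ez+b$, and $w_t$ is given by \eqref{eq:cocycle} for a polynomial $g$ of degree at most $m$;
\item there are $n\geq1$ and $C>0$ such that
$$q(z)\leq C\Big(1+\sum_{j=1}^n|X^jq(z)|^{1/(j+1)}\Big),\qquad|z|\geq1.$$
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma \ref{lem:structure} we may assume (a), and then the semigroup law holds. Put
$$\beta_t(z)=\log|w_t(z)|+\Psi(\varphi_t(z))-\Psi(z).$$
A change of variables gives
\begin{equation}\label{eq:change}
\log\|W_t\|\leq\sup_z\beta_t(z)-\frac{2t}p\re\operatorname{tr}E.
\end{equation}
On the other hand, $1+|\varphi_t(z)|\asymp1+|z|$ uniformly for $t\leq1$. With \eqref{eq:test} and Lemma \ref{lem:kernel}, we obtain
\begin{equation}\label{eq:norm}
\log\|W_t\|=\sup_z\beta_t(z)+O(1),\qquad0\leq t\leq1.
\end{equation}
Strong continuity therefore implies that $\beta_t(z)$ is bounded above on $[0,1]\times\CC^d$. Conversely, if this is so, then $|W_tP|e^{-\Psi}\leq Ce^{-c|z|^m}$ for $t\leq1$ and each polynomial $P$. Hence $W_tP\to P$ by dominated convergence, and $(W_t)$ is strongly continuous.

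Choose $R_0$ such that $|\varphi_s(z)|\geq1$ for $|z|\geq R_0$ and $0\leq s\leq1$. As $\beta$ is continuous, it remains to prove that (b) is equivalent to
\begin{equation}\label{eq:integral}
\sup_{|z|\geq R_0,\ t\leq1}\ \beta_t(z)=\sup_{|z|\geq R_0,\ t\leq1}\ \int_0^tq(\varphi_s(z))\,ds<\infty.
\end{equation}

We first use a Noetherian argument in the manner of Bautin (see \cite{Yo}). Let $\mathcal R$ be the unital real algebra of functions on $\{|z|\geq1\}$ generated by $1/|z|$ and by the real and imaginary parts of the $z_j/|z|$. It is Noetherian and consists of bounded functions. Since $G$ is affine, $X$ maps $|z|$ and the real coordinates into $|z|\mathcal R$. It follows that $X$ preserves $|z|^a\mathcal R$ for every real $a$. All the functions $X^jq$ thus lie in the finitely generated module $|z|^m\mathcal R+|z|^{\lfloor m\rfloor}\mathcal R$. So for every large enough $n$, $X^{n+1}q$ is an $\mathcal R$-linear combination of $q,\dots,X^nq$, and there is $K=K_n\geq1$ with
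\begin{equation}\label{eq:ode}
|X^{n+1}q|\leq K\sum_{j=0}^n|X^jq|\qquad\text{on }\{|z|\geq1\}.
\end{equation}

Assume (b). Increasing $n$, we may also assume \eqref{eq:ode}. For $|z|\geq R_0$, Lemma \ref{lem:markov} applies to $h(s)=q(\varphi_s(z))$ on every subinterval of $[0,1]$. By its second assertion, it suffices to bound $L=\int_Ih$ when $I\subset[0,1]$ is a compact interval on which $h\geq0$. Suppose that $L\geq1$ and let $M=\max_Ih=h(s_0)$. Then $L\leq M|I|\leq M$, and the first assertion of the lemma gives
$$|h^{(j)}(s_0)|\leq CM|I|^{-j}\leq CM^{j+1}L^{-j},\qquad1\leq j\leq n.$$
Applying (b) at $\varphi_{s_0}(z)$, we find $M\leq C(1+ML^{-1/2})\leq2CML^{-1/2}$. Hence $L\leq4C^2$, and \eqref{eq:integral} holds.

Conversely, assume \eqref{eq:integral} and fix $n\geq1$ satisfying \eqref{eq:ode}. By continuity, it suffices to check (b) for $|z|\geq R_0$. Let $\Lambda=1+\sum_{j=1}^n|X^jq(z)|^{1/(j+1)}$; we may assume $q(z)\geq\Lambda$. For $0<\veps<1$, set $t=\veps/\Lambda$ and
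$$u(s)=q(\varphi_{ts}(z))/q(z),\qquad0\leq s\leq1.$$
Then $u(0)=1$ and $|u^{(j)}(0)|\leq t^j\Lambda^{j+1}/q(z)\leq\veps$ for $1\leq j\leq n$. With $S=\sum_{j\leq n}\sup|u^{(j)}|$, \eqref{eq:ode} gives $|u^{(n+1)}|\leq K\veps S$. By Taylor's formula, the functions $u-1,u',\dots,u^{(n)}$ are all bounded by $(n+KS)\veps$. If $\veps$ is small in terms of $n$ and $K$, it follows that $S\leq2$ and $u\geq1/2$. Therefore
$$\beta_t(z)=tq(z)\int_0^1u\geq\frac{\veps\,q(z)}{2\Lambda},$$
and \eqref{eq:integral} gives $q(z)\leq C\Lambda$.
\end{proof}

The derivatives in (b) cannot be omitted in general. For $g=0$ and $m=3/2$, the strongly continuous semigroup of Remark \ref{rem:power} has $q$ unbounded above on $V_1$. They do disappear on the classical spaces.

\begin{corollary}\label{cor:classical}
The operators $W_t$ form a strongly continuous semigroup on $\mathcal F^p_{2,\alpha}$ if and only if $(\varphi_t)$ is the flow of a field $Ez+b$, $w_t$ is given by \eqref{eq:cocycle} with $g(z)=g_0+\langle z,v\rangle+Q(z)$, where $Q$ is a homogeneous quadratic polynomial, and, with $H=-(E+E^*)$,
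\begin{enumerate}[(a)]
\item $|Q(z)|\leq\alpha\langle Hz,z\rangle$ for all $z\in\CC^d$;
\item $\re\langle z,v+2\alpha b\rangle=0$ whenever $\re Q(z)=\alpha\langle Hz,z\rangle$.
\end{enumerate}
These two conditions mean that $q$ is bounded above. Every such semigroup is quasicontractive.
\end{corollary}

\begin{proof}
Here $q=q_2+q_1+\re g_0$, with
$$q_2(z)=\re Q(z)-\alpha\langle Hz,z\rangle,\qquad q_1(z)=\re\langle z,v+2\alpha b\rangle.$$
Replacing $z$ by $e^{i\theta}z$, we see that (a) means $q_2\leq0$. Condition (b) means that $q_1$ vanishes on the zero set of $q_2$. Together they are equivalent to $\sup q<\infty$. In that case Theorem \ref{thm:weighted} applies, and \eqref{eq:change} with $\beta_t\leq t\sup q$ gives quasicontractivity.

Conversely, assume condition (b) of Theorem \ref{thm:weighted}. Each $X^jq$ is a real polynomial of degree at most $2$, so $q(z)\leq C|z|$ for $|z|\geq1$ and $q_2\leq0$. If $q_2(z)=0$, then $z$ is a critical point of $q_2$. Hence $\nabla q$ is constant on $\RR z$, and $Xq(\lambda z)=O(|\lambda|)$ as $\lambda\to\pm\infty$. It follows that $\lambda q_1(z)\leq C|\lambda|^{2/3}$ for large $|\lambda|$, so $q_1(z)=0$.
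\end{proof}

\begin{remark}
We can also measure the failure of strong continuity in Theorem \ref{thm:BWY}. If $H\geq0$ and $1\leq\ell<\infty$, then on $\mathcal F^p_{2,\alpha}$
$$\log\|C_{\varphi_t}\|\asymp t^{1-2\ell}\qquad\text{as }t\to0.$$
This follows from \eqref{eq:norm}, using \eqref{eq:gain} for the upper bound and Lemma \ref{lem:order}(b) with $r=(c/t)^{2\ell}$ for the lower bound.
\end{remark}

The proofs of Theorems \ref{thm:main} and \ref{thm:weighted} show that, in both settings, a semigroup is strongly continuous as soon as $|w_t(z)|N(|\varphi_t(z)|)/N(|z|)$ is bounded on $[0,1]\times\CC^d$. This is false when the measure and the weights are both arbitrary.

\begin{example}\label{ex:counter}
Let $d=1$, $p=2$ and $\varphi_t(z)=e^{-t}z$. There exist a measure $\mu$ and an entire function $g$ such that the weights \eqref{eq:cocycle} satisfy
$$|w_t(z)|\,N(|\varphi_t(z)|)\leq e^tN(|z|),\qquad t\geq0,\ z\in\CC,$$
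although $(W_t)$ is not a strongly continuous semigroup on $\mathcal F^2_\mu$.
\end{example}

\begin{proof}
Let $n_0=1$ and, for $j\geq1$,
$$I_j=\{2^in_{j-1}:1\leq i\leq j\},\qquad n_j=\sum_{i\leq j}\sum_{k\in I_i}k\,2^{(j+1)k}.$$
The sets $I_j$ are disjoint. Let $\mu=\sum_{j\geq1}a_j\delta_{2^j}$ be the probability measure with $a_{j+1}=4^{-n_j}a_j$. In the sum $\|z^n\|^2=\sum_ja_j4^{jn}$, the ratio of the terms of indices $j+1$ and $j$ is $4^{n-n_j}$. Hence, with absolute constants,
\begin{equation}\label{eq:monomials}
\|z^n\|^2\asymp a_j4^{jn},\qquad n_{j-1}\leq n\leq n_j.
\end{equation}
We have $N(r)^2=\sum_nc_n$ with $c_n=r^{2n}/\|z^n\|^2$, and so
$$\nu(r):=\frac{rN'(r)}{N(r)}=\frac{\sum_nnc_n}{\sum_nc_n}.$$

Let $j\geq2$ and $r=2^jx$ with $1/2\leq x<1$. Let $n^*$ be the integer part of $\min(n_j,\,n_{j-1}+\frac1{1-x})$. By \eqref{eq:monomials}, up to bounded factors, $(c_n)$ is non-decreasing for $n\leq n_{j-1}$ and geometric with ratio $x^2$ for $n_{j-1}\leq n\leq n_j$. Thus $c_{n'}\leq Cc_n$ whenever $n'\leq n\leq n^*$. A fixed proportion of $\sum_nc_n$ therefore comes from the indices $n\geq n^*/2$, and $\nu(r)\geq cn^*$.

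Consider the entire function $\gamma(z)=\sum_{i\geq1}\sum_{k\in I_i}k(z/2^i)^k$. In $\gamma(r)$, the indices $i<j$ contribute at most $n_{j-1}$ and the indices $i>j$ at most $2$. The index $j$ contributes at most $\min(n_j,\frac2{1-x})$, because $kx^k\leq2\sum_{k/2<l\leq k}x^l$. Hence $\gamma(r)\leq Cn^*$. We can thus choose $\veps>0$ such that $g=\veps\gamma$ satisfies $|g(z)|\leq\nu(|z|)+1$ on $\CC$. Integrating along the flow gives the stated inequality.

Now take $n=n_{j-1}$ and $t=1/n$. The function
$$\log w_t(z)=\veps\sum_{i\geq1}\sum_{k\in I_i}(1-e^{-tk})(z/2^i)^k$$
has non-negative Taylor coefficients, so these are dominated by those of $w_t$. Keeping only the $j$ exponents $k\in I_j$, we get $M_2(2^j,w_t)^2\geq\veps^2j/4$. By \eqref{eq:monomials},
$$\|W_tz^n\|^2\geq a_j4^{jn}e^{-2}M_2(2^j,w_t)^2\geq cj\,\|z^n\|^2.$$
Since $j$ is arbitrary, $\sup_{t\leq1}\|W_t\|=\infty$.
\end{proof}

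\end{document}
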